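\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{When a Point Source Can Radiate:\\ Photons, Positive Energy, and\\ Space-Time Singularities}
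\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interior-boundary conditions can describe the creation of one Dirac particle at the naked singularity of the super-critical Reissner-Nordstr\"om space-time. We ask whether a singularity also helps in a quantum field theory with photons, arbitrarily many particles, causal propagation, and energy bounded below. Our main result is a criterion that assumes nothing about the source. A Bose field that is free outside a static point source can interact with it in a positive-energy theory if and only if a certain classical operator fails to be essentially skew-adjoint. We deduce that no point source in a smooth static space-time can emit, absorb, or scatter photons. At the Reissner-Nordstr\"om singularity, in contrast, we construct an interacting, causal, rotation-invariant, semibounded Hamiltonian on the full photon Fock space, with no cut-off and no divergent counterterm. This construction keeps the metric fixed, and we prove that it has to: once linear perturbations of the metric are included, no law at this singularity makes the energy bounded below.

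\bigskip
\noindent{\bf Key words:} interior-boundary condition; ultraviolet divergence; naked singularity; quantized Maxwell field; no-go theorem; line defect; canonical energy.
\end{abstract}

\section{Introduction}

A point source that emits and absorbs the quanta of a field is the simplest system with an ultraviolet (UV) divergence. The usual remedy is to smear out the source, subtract counterterms, and remove the smearing. \emph{Interior-boundary conditions} (IBCs) \cite{TT,LSTT} offer a direct alternative. They build the interaction into the domain of the Hamiltonian, by tying the singular part of each sector of the wave function to the sector below.

For relativistic particles there is an obstacle. Henheik and Tumulka \cite{HT} proved that no IBC creates free Dirac particles at a point of Minkowski space. Henheik, Poudyal, and Tumulka \cite{HPT} then showed that the obstacle disappears if the point is the singularity $r=0$ of the super-critical Reissner-Nordstr\"om (sRN) space-time,
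\be\label{RN}
\D s^2=A^2\,\D t^2-A^{-2}\,\D r^2-r^2\,\D\boldsymbol{\omega}^2,\qquad A^2=1-\frac{2M}{r}+\frac{Q^2}{r^2},\qquad |Q|>M\ge0 .
\ee
Their model contains at most one particle, admits negative energies, and is neither local nor rotation invariant. They offer it as evidence that gravity may play the same role in realistic theories, for photons in particular.

This leaves two questions. Does the singularity support a UV-finite source of photons in a causal theory with positive energy? And is a singularity needed, or could another construction, perhaps on another Hilbert space, achieve the same in flat space-time? In this paper we answer both.

\subsection{Description of the Main Results}

\subsubsection{A Criterion for Radiation}

We consider all quantum theories in which the Hamiltonian is bounded below and the field, away from the source, obeys the free field equation and the canonical commutation relations. The source may have infinitely many degrees of freedom and may interact in any way. We assume no Fock space, no vacuum, and no domain conditions.

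Write the classical field equation as $\partial_tf=Lf$. Theorem~\ref{thm:main} states that the source can interact with the field in some such theory if and only if $L$ is not essentially skew-adjoint on the \emph{image} $LC_c^\infty$ of the test functions. It holds in every static space-time, without further symmetry.

\subsubsection{Photons}

For the Maxwell field we obtain the three results in Table~\ref{tab}. The first shows that a singularity is necessary for a point source of photons, and the second that the sRN singularity is sufficient. The third shows that the sRN model does not survive the inclusion of linearized gravity, whatever happens at the singularity.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
location of the source & positive energy & with radiation & Theorem\\\hline\hline
regular point, fixed metric & possible & impossible & \ref{thm:regular}\\\hline
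sRN, fixed metric & possible & possible & \ref{thm:RN}\\\hline
sRN, perturbed metric & impossible & impossible & \ref{thm:gravity}\\\hline
\end{tabular}
\caption{Existence of positive-energy theories of the Maxwell field with a point source.}\label{tab}
\end{table}

\subsection{Structure of the Paper}

Section~\ref{sec:back} discusses earlier work and fixes the classical setting. Section~\ref{sec:results} states the results. Section~\ref{sec:prep} derives causality and energy bounds from the axioms. The no-go statements are proved in Section~\ref{sec:silent}, the existence statements in Section~\ref{sec:construct}, and Theorem~\ref{thm:gravity} in Section~\ref{sec:gravity}. Section~\ref{sec:concl} concludes.

\section{Motivation, Significance, and Background}\label{sec:back}

\subsection{Ultraviolet Divergence and No-Go Theorems}

Several earlier results suggest that photons and point sources do not fit together in flat space-time. Wigner's causality bound \cite{Wig} restricts scattering by a potential of short range. In the dipole approximation of classical electrodynamics, the point limit is either trivial or has runaway solutions \cite{BN,NP}. These results, like that of \cite{HT}, concern particular classes of models.

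Model-independent results are known for conformally invariant defects. Lauria, Liendo, van Rees, and Zhao \cite{LLRZ} obtained triviality statements for the free scalar field, and Herzog and Shrestha \cite{HS} for surface defects in Maxwell theory. Bartlett-Tisdall, Ge, and Herzog \cite{BGH} suggested that Maxwell theory may have nontrivial \emph{line} defects, that is, point sources. Theorem~\ref{thm:regular} shows, without conformal invariance, that no line defect obeying our axioms alters the dynamics of the Maxwell field. The idea that canonical commutation relations can force a field to be free goes back to Powers \cite{Pow} and Baumann \cite{Bau}, who worked with Poincar\'e-invariant theories.

\subsection{Self-adjoint Extensions at Singularities}

Wald \cite{Wald}, Horowitz and Marolf \cite{HM}, and Ishibashi and Wald \cite{IW} described \emph{linear} wave propagation near a static singularity by self-adjoint extensions. See \cite{STZ} for scalar waves on sRN and \cite{Cone} for the classical Maxwell operator on cones. These works do not say what a nonlinear quantum system at the singularity can do. Such a system need not keep the field in any given one-particle space, and Bose fields are unbounded. The main step below is to recover this control from positivity of the energy alone.

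Our constructions combine known tools: extension to a larger Hilbert space in the manner of Naimark, the Birman-Krein-Vishik theory of form extensions \cite{AS}, and the description of form perturbations by abstract IBCs due to Lampart and Schmidt \cite{LS}.

\subsection{Stability of the Background}

On a charged background, electromagnetic and gravitational perturbations mix \cite{Mon}. Dotti, Gleiser, and Pullin \cite{DGP,DG} found growing modes of sRN for one particular boundary condition. Delucchi \cite{Del} recently argued for stability under a different one, using a positive energy for the master variables. (One of these variables is a singular function of the perturbation at a finite radius \cite{DG}.) Theorem~\ref{thm:gravity} involves neither master variables nor boundary conditions. It concerns the canonical energy \cite{HW,Keir}, more precisely its kinetic part, which Prabhu and Wald \cite{PW} proved to be positive for static vacuum black holes.

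\subsection{Bose Fields in Static Space-Time}\label{sec:setting}

We write a static space-time as $\RRR\times\Sigma$ with metric $N^2(\D t^2-h)$, where $(\Sigma,h)$ is a connected oriented Riemannian 3-manifold. Except in Sections~\ref{sec:EM} and~\ref{sec:gravity}, distances, volumes, and $\curl=*\D$ refer to the \emph{optical metric} $h$. Let $\overline\Sigma$ be the metric completion. We call $\overline\Sigma\setminus\Sigma$ the \emph{source}, and a \emph{point source} if it is a single point. For \eqref{RN},
\be\label{optical}
h=\D R^2+b(R)^2\,\D\boldsymbol{\omega}^2,\qquad R=\int_0^r\frac{\D r'}{A(r')^2},\qquad b=\frac rA .
\ee
As $r\to0$ we have $R\sim r^3/3Q^2$ and $b\sim r^2/|Q|$, so the sRN singularity is a point source.

A \emph{Bose field} is given by a real vector bundle over $\Sigma$ with a fiber metric and a first-order differential operator $L$ with smooth coefficients. We require that $L$ is formally skew-adjoint, that its symbol has norm at most $|\xi|$, and that $\Theta L=-L\Theta$ for a smooth fiberwise orthogonal involution $\Theta$ (time reversal). Let $\sT$ be the space of smooth compactly supported sections, with the usual convergence of test functions, and put
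\[
\sigma(f,g)=\ip{Lf}{g}_{L^2}.
\]

The Maxwell field, which is conformally invariant, corresponds to pairs of 1-forms with
\be\label{Maxwell}
L(f_1,f_2)=(-\curl f_2,\ \curl f_1),\qquad \Theta(f_1,f_2)=(f_1,-f_2).
\ee
Indeed, for $F(f)=E(f_1)+B(f_2)$, the evolution equations read $\partial_tF(f)=F(Lf)$ and the canonical commutation relations read $[F(f),F(g)]=\I\sigma(f,g)$.

Let $\delta(f)$ be the distance from $\supp f$ to the source. By the standard theory of symmetric hyperbolic systems (see \cite{Che}), the problem $\partial_tf_t=Lf_t$, $f_0=f$ has a unique smooth solution $f_t\in\sT$ for $|t|<\delta(f)$, supported within distance $|t|$ of $\supp f$. This local flow commutes with $L$ and preserves the $L^2$ inner product.

\section{Main Results}\label{sec:results}

\subsection{Quantum Theories with a Source}

\begin{definition}
A \emph{positive-energy theory} consists of a Hilbert space $\Hil\neq\{0\}$, a self-adjoint operator $H$, and unitaries $W(f)$, $f\in\sT$, such that, with $\alpha_t(X)=\E^{\I tH}X\E^{-\I tH}$:
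\begin{itemize}
\item[(T1)] $W(f)W(g)=\E^{-\I\sigma(f,g)/2}\,W(f+g)$.
\item[(T2)] If $f_n\to f$ in $\sT$, then $W(f_n)\to W(f)$ strongly.
\item[(T3)] $\alpha_t(W(f))=W(f_t)$ for $|t|<\delta(f)$.
\item[(T4)] $H$ is bounded below.
\end{itemize}
\end{definition}

One should think of $W(f)=\E^{\I F(f)}$. Axiom (T3) says that the field evolves freely until a signal from the source can reach it.

Let $\sA$ be the von Neumann algebra generated by the $W(f)$. Its commutant $\sA'$ contains the internal observables of the source. We call the source \emph{silent} if $\alpha_t(\sA)=\sA$ for all $t$, and \emph{active} otherwise. No operation performed on a silent source ever affects the field. We call the theory \emph{linear} if $\alpha_t(W(f))$ and $W(g)$ commute up to a phase for all $f,g,t$, as they do for a quadratic Hamiltonian.

For a point source, causality need not be postulated.

\begin{prop}[Causality]\label{prop:causal}
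In a positive-energy theory with a point source, $\alpha_t(W(f))$ commutes with $W(g)$ if $|t|<\operatorname{dist}(\supp f,\supp g)$, and with $\sA'$ if $|t|<\delta(f)$.
\end{prop}

\subsection{The Criterion}

Let $\sD=L\sT$, let $\fh$ be its closure in $L^2$, and let $L_0$ be the restriction of $L$ to $\sD$. Then $L_0$ is a densely defined skew-symmetric operator in the real Hilbert space $\fh$. It is essentially skew-adjoint if and only if both spaces $(1\pm L)\sD$ are dense in $\fh$.

\begin{theorem}[Criterion for radiation]\label{thm:main}
For every Bose field in a static space-time, the following hold.
\begin{enumerate}
\item If $L_0$ is essentially skew-adjoint, then the source is silent in every positive-energy theory. More precisely, for all $f\in\sT$ and $t\in\RRR$,
\be\label{free}
\alpha_t(W(f))=\operatorname*{s-lim}_{n\to\infty}W(f+u_n)
\ee
whenever $u_n\in\sD$ converges to $\int_0^t\E^{s\overline{L_0}}Lf\,\D s$ in the graph norm of $\overline{L_0}$.
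\item If $L_0$ is not essentially skew-adjoint, then there is a positive-energy theory that is not linear and has an active source. It is obtained by coupling a two-level system to a Fock space through an IBC.
\end{enumerate}
\end{theorem}

\begin{remark}[Scalar fields]
It matters that $L_0$ is defined on $L\sT$ and not on $\sT$. Consider the Klein-Gordon field on $\RRR^3\setminus\{0\}$, for which $L(p,v,s)=(\operatorname{div}v-ms,\nabla p,mp)$ with $m>0$. This operator is essentially skew-adjoint on $\sT$, since a point has zero capacity. Nevertheless it falls under item~2. To see this, let $P$ be the projection onto $\fh$. If $L_0$ were essentially skew-adjoint, then $\overline{L_0}Pf=-L_0^*Pf=Lf$ for $f\in\sT$. Every $k\in L^2$ orthogonal to $L^2\sT$ would then be orthogonal to $L\sT$, which fails for $k=(\E^{-mr}/r,0,0)$. So scalar particles can be emitted by a point in flat space-time.
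\end{remark}

\subsection{Photons}

\begin{theorem}[No radiation at regular points]\label{thm:regular}
Let $(\overline\Sigma,h)$ be a smooth complete Riemannian manifold, and let the source be a closed discrete subset of it. Then, in every positive-energy theory of the Maxwell field, the source is silent, and \eqref{free} holds with $\E^{s\overline{L_0}}$ the source-free Maxwell evolution on $\overline\Sigma$. In particular, a point source at rest in Minkowski space-time cannot emit, absorb, or scatter photons.
\end{theorem}

\begin{remark}[Renormalization does not help]
Static multipole fields are compatible with \eqref{free}; only radiation is excluded. Now fix $W$, and let $H_n\ge0$ satisfy (T3) with the source replaced by a ball of radius $1/n$. If $H_n\to H$ in the strong resolvent sense, then (T3) and (T4) pass to the limit. So the limit is silent, however the couplings and counterterms depend on $n$.
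\end{remark}

We turn to singular metrics $h=\D R^2+b(R)^2\D\boldsymbol{\omega}^2$ on $(0,\infty)\times\mathbb S^2$, with $b$ smooth and positive and
\be\label{bcond}
\lim_{R\to0}b(R)=0,\qquad\int_0^1\frac{R}{b(R)^2}\,\D R<\infty,\qquad\lim_{R\to\infty}\frac{b(R)}R=1 .
\ee
The sRN metric qualifies, since $b^2\sim\mathrm{const}\cdot R^{4/3}$ near $0$. The flat metric $b=R$ does not.

We use the following notation. Let $\omega\ge0$ be an injective self-adjoint operator in a complex Hilbert space $\fp$. Let $\Gamma(\fp)$ be the bosonic Fock space, $\Hil=\Gamma(\fp)\otimes\CCC^d$, $H_0=\D\Gamma(\omega)$, and $\sQ=D(H_0^{1/2})$. For $y\in\fp$, the form factor $v=\omega^{1/2}y$ need not lie in $\fp$. Still, $a(v):\sQ\to\Hil$ is defined by continuity from the standard bound
\be\label{abound}
\|a(v)\Psi\|\le\|y\|\,\|H_0^{1/2}\Psi\| ,
\ee
and $a^*(v):\Hil\to\sQ^*$ is its adjoint. Given $v_j=\omega^{1/2}y_j$ and Hermitian $d\times d$ matrices $H_S,D_1,\dots,D_n$, consider the quadratic form
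\be\label{H}
H=H_0+H_S+\sum_{j=1}^nD_j\bigl(a(v_j)+a^*(v_j)\bigr)\qquad\text{on }\sQ .
\ee
With $G=-(H_0+1)^{-1}\sum_jD_j\,a^*(v_j)$, the associated IBC is
\be\label{IBC}
\Psi-G\Psi\in D(H_0).
\ee
It prescribes the singular part of each sector of $\Psi$ in terms of the sector with one photon less.

\begin{theorem}[IBC Hamiltonian for photons]\label{thm:RN}
Assume \eqref{bcond}, and let $\kappa>0$. There are $\fp$, $\omega$, $y_1,y_2,y_3\in\fp$, and Weyl operators $W(f)$ of the Maxwell field on $\Gamma(\fp)$ such that, for all $d$ and all Hermitian $H_S,D_1,D_2,D_3$:
\begin{enumerate}
\item The form \eqref{H} defines a self-adjoint operator whose domain is the set of all $\Psi$ obeying \eqref{IBC}, and
\[
H\ge\min\spec H_S-\frac1{2\kappa}\Bigl(\sum_j\|D_j\|\Bigr)^2 .
\]
\item No nontrivial linear combination of the $v_j$ lies in $\fp$. Nevertheless, $H$ is the norm resolvent limit of the Hamiltonians with a frequency cut-off, without any subtraction.
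\item $(\Hil,H,W)$ is a positive-energy theory, and hence causal. The Gauss laws hold: $W(\D\varphi_1,\D\varphi_2)=1$ for $\varphi_1,\varphi_2\in C_c^\infty(\Sigma)$.
\item Unless $H_S,D_1,D_2,D_3$ all commute, the source is active and the theory is not linear.
\item If $H_S$ is a scalar and $(D_j)$ a vector under a unitary representation of $SU(2)$ on $\CCC^d$, then the theory is rotation invariant.
\end{enumerate}
\end{theorem}

For example, $H_S=0$ and $D_j$ equal to a nonzero real constant times the $j$-th Pauli matrix describes a spin-$\frac12$ point particle with a magnetic coupling of arbitrary strength.

\begin{remark}[Meaning of $\kappa$]
The form $a(v_j)+a^*(v_j)$ is the magnetic dipole moment $q_j$ of the field at the singularity. The classical energy of a static point dipole is infinite also on sRN. Our boundary condition assigns to it the finite value $\kappa|q|^2/2$, much as $M$ accounts for the Coulomb energy in \eqref{RN}. The singularity is what makes this assignment consistent with positive energy.
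\end{remark}

\begin{remark}[Other singularities]
Condition \eqref{bcond} also holds for the Schwarzschild metric with negative mass, where $b^2\sim\mathrm{const}\cdot R^{3/2}$. It holds as well for the Janis-Newman-Winicour metrics \cite{JNW} with $g_{tt}=(1-r_0/r)^\nu$ and $0<\nu<\frac12$, where $b^2\sim\mathrm{const}\cdot R^{(1-2\nu)/(1-\nu)}$. These backgrounds are uncharged, so there photons do not mix with gravitons at linear order.
\end{remark}

\subsection{Photons Coupled to Gravitational Perturbations}\label{sec:EM}

Now consider the Einstein-Maxwell equations linearized at \eqref{RN}. Let $\sT$ consist of the smooth compactly supported solutions $X$ of the linearized constraints. Let $\sigma(X,X')=\int(\delta q\,\delta p'-\delta p\,\delta q')$ be the canonical symplectic form, where $q$ stands for the spatial metric and vector potential and $p$ for their momenta. In harmonic and Lorenz gauge, each $X\in\sT$ extends for a short time to a smooth solution $X(t)$ supported in a fixed compact set. Its \emph{canonical energy} is
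\[
\mathcal E(X)=-\tfrac12\,\sigma\bigl(X,\dot X(0)\bigr).
\]
The observable $\sigma(X,\cdot)$ at time $t$ equals $\sigma(X(-t),\cdot)$ at time $0$. So we define positive-energy theories by (T1)--(T4), with (T3) replaced by $\alpha_t(W(X))=W(X(-t))$ for such solutions.

\begin{theorem}[No positive energy with linearized gravity]\label{thm:gravity}
Let $\ell\ge2$, or let $\ell=1$ and $M>0$. Let $r_\ell$ be the positive root of
\[
(\ell-1)(\ell+2)\,r^2+6Mr-4Q^2=0 .
\]
Every open shell containing the sphere $r=r_\ell$ supports an $X\in\sT$ of angular momentum $\ell$ with $\mathcal E(X)<0$. Consequently, the linearized Einstein-Maxwell field on sRN has no positive-energy theory.
\end{theorem}

\begin{remark}[The classical electron radius]
For $\ell\ge2$, $r_\ell$ is the radius at which the master variable in \cite{DG} is singular. For $\ell=1$ it equals $2Q^2/3M$, the radius at which the bare mass of a classical charged shell changes sign. In this sense the negative bare mass behind the runaway solutions of flat space-time is still present in general relativity.
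\end{remark}

\section{Preparation of Proofs: Causality and Energy Bounds}\label{sec:prep}

\subsection{Proof of Proposition~\ref{prop:causal}}

The second claim follows from (T3). For the first, the triangle inequality in $\overline\Sigma$ gives $\operatorname{dist}(\supp f,\supp g)\le\delta(f)+\delta(g)$. So we can write $t=t_1-t_2$ with $|t_1|<\delta(f)$, $|t_2|<\delta(g)$, and $|t_1|+|t_2|=|t|$. The automorphism $\alpha_{t_2}$ maps the two operators to $W(f_{t_1})$ and $W(g_{t_2})$. These commute by (T1), because the supports are disjoint. \qed

\subsection{Energy Bounds}

We normalize $\inf\spec H=0$. In this section and the next, we write $\sQ=D(H^{1/2})$, $H[\psi]=\|H^{1/2}\psi\|^2$, and $\|\psi\|_\sQ^2=H[\psi]+\|\psi\|^2$. We also put
\[
H_f=W(f)HW(f)^*\ge0 .
\]
Formally $H_f=H-F(Lf)+\frac12\|Lf\|^2$, so positivity of $H_f$ should bound the field by the energy. However, the axioms do not provide a single nonzero vector on which this identity makes sense. We obtain a substitute from Kato's product formula \cite{Kato}: if $T_1,T_2\ge0$ are self-adjoint and $y>0$, then
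\be\label{Kato}
\operatorname*{s-lim}_{n\to\infty}\bigl(\E^{-yT_1/n}\E^{-yT_2/n}\bigr)^n=\E^{-y(T_1\dotplus T_2)}\,\Pi .
\ee
Here $\Pi$ projects onto the closure of $D(T_1^{1/2})\cap D(T_2^{1/2})$, and $T_1\dotplus T_2$ is the form sum in that subspace. The following lemma applies in the settings of both Section~\ref{sec:setting} and Section~\ref{sec:EM}.

\begin{lemma}[Parallelogram law]\label{lem:par}
Assume (T1), (T2), and (T4). Let $(f_t)_{|t|<\delta}$ be a smooth curve in $\sT$, supported in a fixed compact set, with $f_0=f$ and $\alpha_t(W(\lambda f))=W(\lambda f_t)$ for all $\lambda\in\RRR$. Put $e(f)=\frac12\sigma(f,\dot f_0)$. Then $e(f)\ge0$, the operators $W(\pm f)$ preserve $\sQ$, and
\be\label{par}
H[W(f)\psi]+H[W(-f)\psi]=2H[\psi]+2e(f)\|\psi\|^2\qquad(\psi\in\sQ).
\ee
\end{lemma}

\begin{proof}
Since $\alpha_t$ preserves the Weyl relations, $\sigma(f_s,f_t)$ depends only on $t-s$. Let $S(\tau)=\E^{\I\tau H_f}\E^{\I\tau H_{-f}}$. Then
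\[
S(\tau)=W(f)W(-2f_\tau)W(f_{2\tau})\,\E^{2\I\tau H}=\E^{\I\theta}\,W(f-2f_\tau+f_{2\tau})\,\E^{2\I\tau H},
\]
where $\theta=2\sigma(f,f_\tau)-\frac12\sigma(f,f_{2\tau})=2\tau e(f)+O(\tau^2)$. For $2m|\tau|\le\delta'<\delta$ it follows that
\[
S(\tau)^m=\E^{\I m\theta}\,W(g^0)\cdots W(g^{m-1})\,\E^{2\I m\tau H},\qquad g^k=f_{2k\tau}-2f_{(2k+1)\tau}+f_{(2k+2)\tau}.
\]
Each $g^k$ is $O(\tau^2)$ with all derivatives, uniformly in $k$. So the product of Weyl operators equals $\E^{\I O(m^2\tau^4)}W(\sum_kg^k)$, which tends strongly to $1$ as $\tau\to0$ by (T2). Thus, with $C=H+e(f)$,
\[
S(\tau)^m\to\E^{\I tC}\quad\text{strongly as }\tau\to0,\ 2m\tau\to t,
\]
provided $|t|<\delta$. Splitting the product into a fixed number of blocks extends this to all real $t$.

The functions $S_n(z)=(\E^{\I zH_f/2n}\E^{\I zH_{-f}/2n})^n$ are contraction-valued and strongly continuous for $\Im z\ge0$, and holomorphic for $\Im z>0$. They are therefore the Poisson integrals of their boundary values. By dominated convergence,
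\[
S_n(x+\I y)\to\E^{\I xC-y|C|}\qquad(y>0).
\]
A bounded pointwise limit of holomorphic functions is holomorphic, so the Cauchy-Riemann equation gives $|C|=C$. Hence $e(f)\ge0$. At $x=0$, comparison with \eqref{Kato} gives $\Pi=1$ and $H_f\dotplus H_{-f}=2C$. The form domain of the left side is $W(f)\sQ\cap W(-f)\sQ$. So this space equals $\sQ$, and \eqref{par} follows.
\end{proof}

We return to the setting of Section~\ref{sec:setting}, where $e(f)=\frac12\|Lf\|^2$.

\begin{lemma}[Energy bounds]\label{lem:bounds}
In every positive-energy theory, for $f\in\sT$, $u\in\sD$, and $\chi,\psi\in\sQ$,
\begin{align}
\|W(f)\psi\|_\sQ&\le(1+\|Lf\|)\,\|\psi\|_\sQ,\label{b1}\\
|\ip{\chi}{(W(u)-1)\psi}|&\le\|u\|\,(1+\|Lu\|)\,\|\chi\|_\sQ\|\psi\|_\sQ .\label{b2}
\end{align}
\end{lemma}

\begin{proof}
Define a Hermitian form on $\sQ$ by $\beta_f[\psi]=H[W(f)^*\psi]-H[\psi]-e(f)\|\psi\|^2$. Applied to the vectors $W(kf)^*\psi$, identity \eqref{par} shows that the sequence $H[W(kf)^*\psi]$, $k\in\mathbb Z$, has constant second differences. Using this for $f/m$, $m\in\mathbb N$, we obtain for all rational $\lambda$
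\[
0\le H[W(\lambda f)^*\psi]=H[\psi]+\lambda\,\beta_f[\psi]+\tfrac12\lambda^2\|Lf\|^2\|\psi\|^2 .
\]
Hence $\beta_f[\psi]^2\le2\|Lf\|^2H[\psi]\,\|\psi\|^2$. Since $\beta_f$ is Hermitian, this gives
\be\label{beta}
|\beta_f[\chi,\psi]|\le\|Lf\|\,\|\chi\|_\sQ\|\psi\|_\sQ ,
\ee
and \eqref{b1} follows.

For $|s|<\delta(f)$, put
\[
Z(s)=\E^{-\I se(f)}\E^{\I sH_f}\E^{-\I sH}=\E^{\I\vartheta(s)}\,W(f-f_s),\qquad\vartheta(s)=\tfrac12\sigma(f,f_s)-se(f).
\]
The function $\vartheta$ is odd and $\vartheta'(0)=0$, so $\vartheta(s)=O(s^3)$. We have Duhamel's formula
\[
\ip{\chi}{(Z(\varepsilon)-1)\psi}=\I\int_0^\varepsilon\beta_f\bigl[\E^{-\I sH}Z(s)^*\chi,\ \E^{-\I sH}\psi\bigr]\,\D s .
\]
It follows by differentiation for $\chi\in D(H_f)$ and $\psi\in D(H)$. It extends to all $\chi,\psi\in\sQ$ by density, since by \eqref{b1} the form norms of $H_f$ and $H$ are equivalent. Now \eqref{b1}, \eqref{beta}, and $\|L(f-f_s)\|\le|s|\,\|L^2f\|$ yield
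\[
|\ip{\chi}{(Z(\varepsilon)-1)\psi}|\le\varepsilon\|Lf\|\,\bigl(1+\varepsilon\|L^2f\|\bigr)\,\|\chi\|_\sQ\|\psi\|_\sQ .
\]
Replace $f$ by $-f/\varepsilon$, which does not change $\delta(f)$. Then $Z(\varepsilon)$ becomes $\E^{\I O(\varepsilon)}W((f_\varepsilon-f)/\varepsilon)$, which tends strongly to $W(Lf)$ as $\varepsilon\searrow0$. This proves \eqref{b2} for $u=Lf$.
\end{proof}

\section{Silent Sources: Proofs of Theorem~\ref{thm:main}, Item 1, and Theorem~\ref{thm:regular}}\label{sec:silent}

\subsection{Proof of Theorem~\ref{thm:main}, Item 1}

The constant in \eqref{b2} does not deteriorate when $\supp u$ approaches the source. This allows us to follow an approximate classical solution that never touches the source.

Fix $f\in\sT$ and, say, $t>0$. Put $x(s)=\int_0^s\E^{s'\overline{L_0}}Lf\,\D s'$, so that $\dot x=Lf+\overline{L_0}x$. The path $\dot x$ is continuous in the graph norm, and $\sD$ is a core. So we can approximate $\dot x$ in the graph norm, uniformly on $[0,t]$, by polygonal paths with vertices in $\sD$. Let $x_n$ be their integrals with $x_n(0)=0$, and put $\gamma_n=f+x_n$. Each $\gamma_n$ is a $C^1$ path in a finite-dimensional subspace of $\sT$, and
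\be\label{approx}
\sup_{n,s}\|L\gamma_n(s)\|<\infty,\qquad\sup_s\|\dot\gamma_n(s)-L\gamma_n(s)\|\to0 .
\ee

Write $\gamma=\gamma_n$, let $\chi,\psi\in\sQ$, and consider $\phi(s)=\ip{\chi}{\alpha_{-s}(W(\gamma(s)))\psi}$. For small $\eta$, (T3) gives
\[
\alpha_{-\eta}\bigl(W(\gamma(s+\eta))\bigr)=W(\gamma(s)+u),\qquad u=\gamma(s+\eta)_{-\eta}-\gamma(s).
\]
Here $u\in\sD$, because the increments of $\gamma$ lie in $\sD$ and $g_{-\eta}-g=-L\int_0^\eta g_{-s'}\,\D s'$. Moreover, $u/\eta\to\dot\gamma(s)-L\gamma(s)$ in $\sT$ as $\eta\to0$. We now use $W(\gamma+u)=\E^{\I\sigma(\gamma,u)/2}W(\gamma)W(u)$, the bound $|\sigma(\gamma,u)|\le\|L\gamma\|\|u\|$, and Lemma~\ref{lem:bounds}. Since $\E^{\I sH}$ is isometric on $\sQ$, we get
\[
\limsup_{\eta\to0}\frac{|\phi(s+\eta)-\phi(s)|}{|\eta|}\le2\bigl(1+\|L\gamma(s)\|\bigr)\,\|\dot\gamma(s)-L\gamma(s)\|\,\|\chi\|_\sQ\|\psi\|_\sQ
\]
for every $s$. By \eqref{approx} and the mean value inequality, $\phi(t)-\phi(0)\to0$ as $n\to\infty$. Thus $W(f+x_n(t))\to\alpha_t(W(f))$ weakly. The convergence is strong because all these operators are unitary.

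If $u_n$ is any sequence as in the theorem, then $u_n-x_n(t)\to0$ in the graph norm. So $W(u_n-x_n(t))\to1$ strongly by \eqref{b2}, and \eqref{free} follows from (T1). In particular $\alpha_t(\sA)\subset\sA$ for all real $t$, so the source is silent. \qed

\subsection{Proof of Theorem~\ref{thm:regular}}

Let $\widetilde\sT$ be the test space of $\overline\Sigma$. By completeness, the Maxwell flow on $\widetilde\sT$ exists for all times. It preserves $L\widetilde\sT$ and extends to an orthogonal group on the closure of this space. A dense invariant subspace of the domain of a generator is a core \cite[Thm.~VIII.11]{RS}. So it suffices to show that $L\sT$ is dense in $L\widetilde\sT$ in the graph norm.

Let $f\in\widetilde\sT$. Its support contains finitely many source points. Since $L$ annihilates pairs of gradients, we may subtract such a pair and assume that $f$ vanishes at every source point. In a chart centered at one of them, let $\zeta_\varepsilon(x)=\zeta(x/\varepsilon)$ with $\zeta\in C_c^\infty(\RRR^3)$ equal to $1$ near $0$. As $f=O(|x|)$, the derivatives of $\zeta_\varepsilon f$ up to second order are $O(\varepsilon^{-1})$, on a set of volume $O(\varepsilon^3)$. So $\zeta_\varepsilon f\to0$ in the Sobolev space $H^2$. Removing these pieces gives $f^\varepsilon\in\sT$ with $Lf^\varepsilon\to Lf$ and $L^2f^\varepsilon\to L^2f$ in norm. Item~1 of Theorem~\ref{thm:main} now applies. \qed

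\section{Constructing an IBC: Proofs of Theorem~\ref{thm:main}, Item 2, and Theorem~\ref{thm:RN}}\label{sec:construct}

\subsection{A Family of IBC Hamiltonians}

Both existence results rest on the following proposition. We use the notation of \eqref{H} and write $\mathsf W(x)=\exp\bigl(\I(a(x)+a^*(x))\bigr)$ for $x\in\fp$. Inner products are antilinear in the first argument.

\begin{prop}[From one-particle data to a theory]\label{prop:build}
Let $J:\sT\to\fp$ be real-linear and continuous with range in $D(\omega)$, and let $y_1,\dots,y_n\in\fp$. Suppose that
\begin{itemize}
\item[(i)] $JLf=\I\omega Jf$ and $2\Im\ip{Jf}{\omega Jg}=\sigma(f,g)$ for all $f,g$;
\item[(ii)] $\Im\ip{y_j}{\omega Jf}=0$ for all $j$ and $f$;
\item[(iii)] for each sign, the $n$ functionals $f\mapsto\Im\ip{y_j}{\omega(1\mp\I\omega)^{-1}Jf}$ are linearly independent.
\end{itemize}
Then \eqref{H} defines a self-adjoint operator with domain \eqref{IBC}, and
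\[
H\ge\min\spec H_S-\Bigl(\sum_j\|D_j\|\,\|y_j\|\Bigr)^2 .
\]
It is the norm resolvent limit, as $\omega_c\to\infty$, of the operators with $y_j$ replaced by $1_{[0,\omega_c]}(\omega)y_j$. Together with $W(f)=\mathsf W(\omega^{1/2}Jf)$, it forms a positive-energy theory. Unless $H_S,D_1,\dots,D_n$ all commute, the source is active and the theory is not linear.
\end{prop}

\begin{proof}
\emph{Step 1: The Hamiltonian.} By \eqref{abound}, the interaction form is bounded in absolute value by $2\sum_j\|D_j\|\|y_j\|\,\|\Psi\|\,\|H_0^{1/2}\Psi\|$. The KLMN theorem \cite[Thm.~X.17]{RS} gives a self-adjoint $H$ with form domain $\sQ$, and completing the square gives the lower bound. The same estimate shows that the cut-off forms converge in norm as maps $\sQ\to\sQ^*$, which implies norm resolvent convergence. The operator $G$ maps $\Hil$ into $\sQ$, and for $\Psi\in\sQ$ we have in $\sQ^*$
\[
H\Psi=(H_0+1)(\Psi-G\Psi)+\Bigl(H_S-1+\sum_jD_j\,a(v_j)\Bigr)\Psi .
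\]
The last term lies in $\Hil$. So $\Psi\in D(H)$ if and only if \eqref{IBC} holds.

\emph{Step 2: The field dynamics.} Axiom (T1) follows from (i), and (T2) from $\|\omega^{1/2}Jf\|^2\le\|Jf\|\,\|JLf\|$. For $x\in D(\omega^{1/2})$, it is standard that $\mathsf W(x)$ is bounded on $\sQ$ and that
\[
\mathsf W(x)\,a(v_j)\,\mathsf W(x)^*=a(v_j)-\I\ip{y_j}{\omega^{1/2}x},\qquad\E^{\I\tau H_0}\mathsf W(x)\E^{-\I\tau H_0}=\mathsf W(\E^{\I\tau\omega}x).
\]
Fix $f$ and $t$, let $x=\omega^{1/2}Jf$, and put
\[
Z(s)=\alpha_s\bigl(\mathsf W(\E^{\I(t-s)\omega}x)\bigr),\qquad c_j^f(\tau)=2\Im\ip{y_j}{\omega\E^{\I\tau\omega}Jf}.
\]
Suppose an operator and its adjoint are bounded on $\Hil$ and on $\sQ$. Then its conjugates by $\E^{\I sH}$, and by $\E^{\I sH_0}$, have $C^1$ matrix elements between vectors of $\sQ$, with derivative given by the form commutator. This is clear for vectors in the respective operator domain, and follows in general by density. Apply this to both conjugations in $Z(s)$. The terms with $H_0$ cancel, and we obtain weakly
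\[
\dot Z(s)=-\I\sum_jc_j^f(t-s)\,\alpha_s(D_j)\,Z(s).
\]
The coefficients are bounded, so the Dyson series gives
\be\label{Dyson}
\alpha_t(W(f))=U_f(t)\,\mathsf W(\E^{\I t\omega}\omega^{1/2}Jf),\qquad U_{\lambda f}(t)=1-\I\lambda B_f(t)+O(\lambda^2)
\ee
in operator norm, where
\[
B_f(t)=\sum_j\int_0^tc_j^f(t-s)\,\alpha_s(D_j)\,\D s .
\]
For $|\tau|<\delta(f)$, (i) gives $\E^{\I\tau\omega}Jf=Jf_\tau$, and then (ii) gives $c_j^f(\tau)=0$. So $U_f(t)=1$ for $|t|<\delta(f)$, which proves (T3).

\emph{Step 3: The source is active.} We first show:
\begin{itemize}
\item[($*$)] A bounded operator $X$ that commutes with all $B_f(t)$ commutes with all $\alpha_s(D_j)$.
\end{itemize}
Taking Laplace transforms over $t>0$, we get $\sum_j\widehat{c_j^f}(z)\,[X,\widehat D_j(z)]=0$ for $z>0$. Here $\widehat D_j$ is the transform of $\alpha_s(D_j)$, and $\widehat{c_j^f}(z)=2\Im\ip{y_j}{\omega(z-\I\omega)^{-1}Jf}$. By (iii), there are $n$ test functions for which these coefficients form an invertible matrix for $z$ near $1$. So $[X,\widehat D_j(z)]=0$ there. By analyticity and uniqueness of the Laplace transform, $[X,\alpha_s(D_j)]=0$ for $s\ge0$. The other sign in (iii) covers $s\le0$. This proves ($*$), and we deduce:
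\begin{itemize}
\item[($**$)] A $d\times d$ matrix that commutes with $\alpha_t(\sA)$ for all $t$ commutes with all $D_j$.
\end{itemize}
Indeed, by \eqref{Dyson} it commutes with all $U_{\lambda f}(t)$, and hence with all $B_f(t)$. If the source is silent, then ($**$) applies to every matrix. So all $D_j$ are scalars, and $H_S,D_1,\dots,D_n$ commute.

\emph{Step 4: The theory is not linear.} Suppose it is linear. By \eqref{Dyson}, conjugation by $W(g)$ multiplies $U_{\lambda f}(t)$ by a phase. Differentiating at $\lambda=0$ gives $W(g)B_f(t)W(g)^*=B_f(t)+c$ with a scalar $c$. Iterating the conjugation shows $c=0$, since $B_f(t)$ is bounded. By ($*$), $\alpha_s(D_j)\in\sA'$ for all $s$. By ($**$), the $D_j$ commute with each other.

Then $\frac{\D}{\D s}\alpha_s(D_j)=\I\alpha_s([H_S,D_j])$, so ($**$) applies to $[H_S,D_j]$ as well, and $[D_j,[H_S,D_j]]=0$. Multiplying by $H_S$ and taking the trace gives $\tr([H_S,D_j]^2)=0$. As $[H_S,D_j]$ is anti-Hermitian, it vanishes. So all the matrices commute.
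\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, Item 2}

Let $P$ be the orthogonal projection of $L^2$ onto $\fh$. Since $\ip{Pf}{Lf}=\ip{f}{Lf}=0$, the map $Pf-Lf\mapsto Pf+Lf$, $f\in\sT$, is an isometry between two subspaces of $\fh$. Time reversal commutes with $P$ and exchanges these subspaces, hence also their orthogonal complements. So the map extends to an orthogonal operator $V$ on $\fh$.

By assumption one of the spaces $(1\pm L)\sD$ is not dense in $\fh$, and by time reversal neither is. Choose a unit vector $w\in\fh$ orthogonal to $(1-L)\sD$. Adjoin a new unit vector $o$, and define an orthogonal operator $\widetilde V$ on $\fh\oplus\RRR o$ by
\[
\widetilde Vw=o,\qquad\widetilde Vo=Vw,\qquad\widetilde Vx=Vx\quad(x\in\fh,\ x\perp w).
\]
Put $\iota f=Pf+\ip{w}{Pf-Lf}\,o$. Then $\iota u=u$ for $u\in\sD$, and
\[
\widetilde V(\iota f-Lf)=\iota f+Lf\qquad(f\in\sT).
\]
The range of $\widetilde V+1$ contains $\sD$ and $Vw+o$, so it is dense. Hence $\Lambda=(\widetilde V-1)(\widetilde V+1)^{-1}$ is skew-adjoint, and
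\be\label{Lambda}
\Lambda\iota f=Lf=\iota Lf,\qquad(1\mp\Lambda)^{-1}=\tfrac12\bigl(1+\widetilde V^{\pm1}\bigr).
\ee

In the complexification, let $P_+$ be the spectral projection of $-\I\Lambda$ for $(0,\infty)$. Let $\fp$ be its range and $\omega=-\I\Lambda|_\fp$. Complex conjugation exchanges the positive and negative spectral subspaces. So for real $x$ and real $x'\in D(\Lambda)$,
\[
2\Im\ip{P_+x}{\omega P_+x'}=-\ip{x}{\Lambda x'} .
\]
Set $J=P_+\iota$ and $y_1=P_+o$. Then (i) and (ii) of Proposition~\ref{prop:build} follow from \eqref{Lambda}, since $\ip{\iota f}{Lg}=\ip{f}{Lg}$ and $\ip{o}{Lf}=0$. The two functionals in (iii) are $-\frac14\ip{w}{Lf}$ and $-\frac14\ip{Vw}{Lf}$. Neither vanishes identically, because $\sD$ is dense in $\fh$. It remains to take for $H_S$ and $D_1$ two different Pauli matrices. \qed

\subsection{Proof of Theorem~\ref{thm:RN}}

\subsubsection{The Static Dipole Field}

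Let $Y_1,Y_2,Y_3$ be the Cartesian coordinate functions on $\mathbb S^2$, scaled so that the 1-forms $\eta_j=*_{\mathbb S^2}\D Y_j$ are orthonormal on $\mathbb S^2$. For $u=u(R)$ one computes $\|u\eta_j\|^2=\int u^2\,\D R$ and
\be\label{curls}
\curl(u\eta_j)=-u'\,\D Y_j-\frac{2u}{b^2}\,Y_j\,\D R,\qquad\curl\curl(u\eta_j)=\Bigl(-u''+\frac{2u}{b^2}\Bigr)\eta_j .
\ee

\begin{lemma}\label{lem:k}
Under \eqref{bcond}, the equation $k''=2k/b^2$ has a positive solution $k\in L^2(0,\infty)$ that is bounded.
\end{lemma}

\begin{proof}
Since $\frac34\cdot\frac74<2$, the function $(R/R_1)^{-3/4}$ is a supersolution on $[R_1,\infty)$ for large $R_1$. By the maximum principle, the solutions on $[R_1,n]$ with boundary values $1$ and $0$ increase with $n$ and stay below it. Their limit $k$ is positive, convex, decreasing, and square-integrable at infinity. Its continuation to $(0,R_1)$ stays positive and decreasing by convexity. For $R<R_0$, Taylor's formula gives
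\[
k(R)\le k(R_0)+R_0|k'(R_0)|+k(R)\int_0^{R_0}\frac{2s}{b(s)^2}\,\D s .
\]
For small $R_0$ the integral is below $\frac12$, so $k$ is bounded.
\end{proof}

Put $k_j=k\eta_j$. Then $k_j\in L^2$ and $\curl\curl k_j=0$, and the $\curl k_j$ are linearly independent. This is where the singularity enters: in flat space $k=1/R$, which is not square-integrable at $0$. For later use, \eqref{curls} and integration by parts give
\be\label{Cacc}
\|\curl(\zeta k_j)\|^2=\int_0^\infty\zeta'^{\,2}k^2\,\D R\qquad\text{for }\zeta\in C_c^\infty(0,\infty).
\ee

\subsubsection{The Boundary Condition}

In the real Hilbert space of square-integrable 1-forms, let $\mathsf c$ be the closure of $\curl$ on $C_c^\infty$. No nonzero combination $x$ of the $k_j$ lies in $D(\mathsf c)$. Otherwise, choose test forms $x_n\to x$ in the graph norm; then $\|\curl x\|^2=\lim\ip{\curl\curl x_n}{x}=0$, a contradiction. So we may define a nonnegative self-adjoint operator $\Omega$ by the quadratic form
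\be\label{form}
\|\Omega x\|^2=\|\mathsf c\,x_0\|^2+\kappa\sum_jq_j(x)^2,\qquad x=x_0+\sum_jq_j(x)\,k_j,\quad x_0\in D(\mathsf c).
\ee
This form is closed: along a Cauchy sequence the $q_j$ converge, and then $x_0$ converges in the graph norm of $\mathsf c$.

Let $g$ be a test 1-form and $x\in D(\Omega)$. Since $\curl\curl k_j=0$,
\[
\ip{\Omega g}{\Omega x}=\ip{\curl\curl g}{x_0}=\ip{\curl\curl g}{x},
\]
so $\Omega^2g=\curl\curl g$. Moreover,
\[
|\ip{\curl g}{x}|\le\mathrm{const}\,\bigl(\|g\|+\|\curl g\|\bigr)\|\Omega x\|,\qquad|q_j(x)|\le\kappa^{-1/2}\|\Omega x\| .
\]
By the Riesz lemma, $\curl g$ lies in the range of $\Omega$, and $\Omega^{-1}\curl g\in(\ker\Omega)^\perp$ depends continuously on $g$. Likewise, there are $y_j\in(\ker\Omega)^\perp$ with
\[
q_j(x)=\sqrt2\,\ip{y_j}{\Omega x},\qquad\|y_j\|^2\le\frac1{2\kappa}.
\]

Let $P_\Omega$ project onto $(\ker\Omega)^\perp$. Let $\fp$ be the complexification of this space, $\omega=\Omega|_\fp$, and
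\[
J(f_1,f_2)=\tfrac1{\sqrt2}\bigl(\Omega^{-1}\curl f_2-\I P_\Omega f_1\bigr).
\]
We verify the hypotheses of Proposition~\ref{prop:build}. Both $JLf$ and $\I\omega Jf$ equal $2^{-1/2}(\Omega f_1+\I\curl f_2)$, and
\[
2\Im\ip{Jf}{\omega Jg}=\ip{f_1}{\curl g_2}-\ip{\curl f_2}{g_1}=\sigma(f,g).
\]
This is (i). Next, $2\Im\ip{y_j}{\omega Jf}=-q_j(f_1)=0$, which is (ii). Finally,
\[
2\Im\ip{y_j}{\omega(1\mp\I\omega)^{-1}J(f_1,0)}=-q_j\bigl((1+\Omega^2)^{-1}f_1\bigr).
\]
The vectors $(1+\Omega^2)^{-1}f_1$ are dense in $D(\Omega)$ in the graph norm. The $q_j$ are continuous in this norm and satisfy $q_j(k_l)=\delta_{jl}$. This gives (iii).

Items 1, 3, and 4 of the theorem now follow from Propositions~\ref{prop:causal} and~\ref{prop:build}. The Gauss laws hold because $J$ vanishes on pairs of gradients. Rotations preserve \eqref{form}, commute with $J$, and act on $(y_j)$ as on a vector, which gives item~5.

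\subsubsection{The Form Factor Is Singular}

It remains to prove the first claim of item~2. Let $\zeta\in C_c^\infty([0,\infty))$ equal $1$ near $0$, and put $x_\varepsilon=\zeta(R/\varepsilon)k_l$. By \eqref{Cacc}, the test forms $(\zeta(R/n)-\zeta(R/\varepsilon))k_l$ converge in the graph norm of $\mathsf c$ as $n\to\infty$. So $k_l-x_\varepsilon\in D(\mathsf c)$ and $q_j(x_\varepsilon)=\delta_{jl}$. Since $k$ is bounded, \eqref{Cacc} also gives
\[
\|x_\varepsilon\|^2=O(\varepsilon),\qquad\|\Omega x_\varepsilon\|^2=O(1/\varepsilon).
\]
Thus $\|\Omega^{1/2}x_\varepsilon\|^2\le\|x_\varepsilon\|\,\|\Omega x_\varepsilon\|$ stays bounded while $x_\varepsilon\to0$, and so $\Omega^{1/2}x_\varepsilon\to0$ weakly. If $y=\sum_j\lambda_jy_j\in D(\Omega^{1/2})$, then
\[
\overline{\lambda_l}=\sqrt2\,\ip{\Omega^{1/2}y}{\Omega^{1/2}x_\varepsilon}\to0
\]
for each $l$. So all $\lambda_l$ vanish. \qed

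\section{Negative Energy: Proof of Theorem~\ref{thm:gravity}}\label{sec:gravity}

Here we use Gaussian units and the physical spatial metric $A^{-2}\D r^2+r^2\D\boldsymbol{\omega}^2$, with radial unit vector $\mathbf n=A\partial_r$. The background has electric field $E=Qr^{-2}\mathbf n$. Its second fundamental form and magnetic field vanish.

\subsection{Constraints and Energy}

We leave the spatial metric and the electric field unperturbed, and switch on a second fundamental form $K$ and a magnetic field $B$. The linearized Hamiltonian and Gauss constraints then hold trivially. The linearized momentum constraint is
\be\label{mom}
\operatorname{div}K-\D\tr K=\pm2\,E\times B ,
\ee
where the sign depends on conventions and will not matter.

By Hamilton's equations, $\mathcal E(X)$ is the quadratic part of the ADM Hamiltonian, taken with the background lapse $A$, zero shift, and the background electric potential. Perturbations of these three multipliers contribute only integrals of the linearized constraints, which vanish. There are no boundary terms, as $X$ has compact support. For our data this gives
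\be\label{ADM}
\mathcal E(X)=\frac1{16\pi}\int A\,\bigl(|K|^2-(\tr K)^2+2|B|^2\bigr)\,\D V,\qquad A\,\D V=r^2\,\D r\,\D^2\boldsymbol{\omega}.
\ee

Let $Y$ be a real normalized spherical harmonic of degree $\ell$, and $\lambda=\ell(\ell+1)$. Let $\mathbf Y=r\operatorname{grad}Y$, so that $\int|\mathbf Y|^2\,\D^2\boldsymbol{\omega}=\lambda$, and let $\gamma$ be the induced metric of the spheres. With $p,y,\tau,c\in C_c^\infty(0,\infty)$, take
\[
K=pY\,\mathbf n\otimes\mathbf n+Ay\,(\mathbf n\otimes\mathbf Y+\mathbf Y\otimes\mathbf n)+\tfrac12\tau Y\gamma,\qquad B=c\;\mathbf n\times\mathbf Y .
\]
This $B$ is the curl of a compactly supported radial vector potential. With primes denoting $\partial_r$, the radial and tangential parts of \eqref{mom} are
\begin{align}
\frac Ar\,\bigl(2p-r\tau'-\tau-\lambda y\bigr)&=0,\label{c1}\\
A(Ay)'+\frac{3A^2y}r-\frac{p+\tau/2}r&=\mp\frac{2Qc}{r^2}.\label{c2}
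\end{align}
Introduce
\[
z=r^2\bigl(A^2y-\tfrac12\tau\bigr),\qquad\mu=\tfrac12\lambda r-rA^2+r^2AA'=\tfrac12(\lambda-2)r+3M-\frac{2Q^2}r .
\]
Equation \eqref{c1} determines $p$. After inserting it, \eqref{c2} becomes $z'-\mu y=\mp2Qc$. Since $Q\ne0$, \emph{any} $y,z\in C_c^\infty(0,\infty)$ thus determine $\tau$, $p$, and $c$, and hence an $X\in\sT$ supported where $y$ and $z$ are.

Integrating \eqref{ADM} over the sphere gives
\[
16\pi\,\mathcal E=\int r^2\bigl(2\lambda A^2y^2-\tfrac12\tau^2-2p\tau+2\lambda c^2\bigr)\,\D r .
\]
Insert $2p=r\tau'+\tau+\lambda y$ and use $-\int r^3\tau\tau'\,\D r=\frac32\int r^2\tau^2\,\D r$. The terms quadratic in $\tau$ cancel, and we arrive at
\be\label{Efinal}
\mathcal E(X)=\frac\lambda{8\pi}\int_0^\infty\Bigl(yz+\frac{r^2}{4Q^2}\,(z'-\mu y)^2\Bigr)\,\D r .
\ee

\subsection{Choice of the Data}

The function $\mu$ vanishes at $r_\ell$. Fix $z$ supported in the given shell with $z(r_\ell)=1$. Take $\varphi\in C_c^\infty(\RRR)$ with $\int\varphi=1$ and a constant $C>0$, and put
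\[
y(r)=-\frac C\varepsilon\,\varphi\Bigl(\frac{r-r_\ell}\varepsilon\Bigr).
\]
As $\varepsilon\to0$, we have $\int yz\,\D r\to-C$ and $\int\mu^2y^2\,\D r=O(\varepsilon)$. So the integral in \eqref{Efinal} tends to
\[
-C+\frac1{4Q^2}\int r^2z'^{\,2}\,\D r ,
\]
which is negative for large $C$. This gives the required $X$.

If a positive-energy theory existed, Lemma~\ref{lem:par} would apply to $f_t=X(-t)$ and give $\mathcal E(X)=e(f)\ge0$, a contradiction. \qed

\section{Conclusions}\label{sec:concl}

Whether a static point source can interact with a Bose field at positive energy is decided by one classical operator. For photons, the answer is no at every regular point and yes at the sRN singularity. There an IBC yields an interacting, causal, rotation-invariant theory with any number of photons. This confirms the expectation of \cite{HPT} for photons on a fixed background, and it shows that no renormalization scheme compatible with (T1)--(T4) can replace the singularity. With linearized gravity included, the sRN background has negative energy at finite radii, where no law at the singularity can remove it.

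We have not treated moving sources, fields that interact away from the source, or Bohmian trajectories. It also remains open whether some singular solution of the Einstein equations with matter satisfies \eqref{bcond} and has nonnegative canonical energy for all compactly supported perturbations.

\end{document}
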